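# Limits of supercooling and overheating in melts containing solid superclusters of any shape and enthalpy

Claude

*Autonomous unpublished manuscript*

## Graphical abstract:

$$T_+T_-\left(\sqrt{T_+}-\sqrt{T_-}\right)^2\;\le\;\frac{8\pi\sigma^3}{B\,k_B\,\Delta s^2}$$

**Relation between the critical overheating temperature $T_+$ and the limiting supercooling temperature $T_-$.** Here σ is the largest interface energy, Δs the melting entropy per unit volume, and $Bk_BT$ the largest barrier crossed during the experiment. The sizes, shapes and additional bulk enthalpies of the superclusters do not appear.

**Abstract:** Tournier completed the classical nucleation equation with an additional enthalpy. From one uniform spherical supercluster, assumed to escape surface melting, he deduced transition temperatures on both sides of $T_m$ and a critical supercooling and overheating of 0.198. The completed equation is treated here for any number of phases, any spatial distribution of the additional enthalpy, and any walls and cavities, with no assumption on the melting mechanism. A state having a competitor that is lower by δ per unit of transformed volume can always be left over a barrier of at most $c$ times the homogeneous barrier at driving force δ. The constant is 3/2 for spherical nuclei and takes the optimal value 1 for prismatic nuclei. This bounds all nucleation temperatures, brackets the enthalpy and entropy of long-lived states, and links critical overheating to critical supercooling. A kinetic version is proved for a lattice melt at any temperature, with an optimal leading exponent and a time that does not depend on the heterogeneities. Consequences are given for liquid elements, Co$_{81.5}$B$_{18.5}$ and Vit1.

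## 1-Introduction

The supercooling of a melt often increases with its previous overheating, and reaches a plateau above a critical overheating temperature [1,2]. Liquid-to-liquid transitions can show a hysteresis of about 300 K [3]. Tournier attributes these effects to solid superclusters that are stabilized by an additional enthalpy $\varepsilon\Delta H_m$ and melt by homogeneous nucleation [4]. His model was later extended to water [5], to second melting temperatures [6,7], and to transitions up to $2T_m$ [8]. In these works the nucleation equation is written for a spherical nucleus with uniform ε, and protection against surface melting is postulated.

Classical theory covers other special cases. Turnbull explained the effect of overheating by crystals retained in cylindrical or conical cavities [9], and cavity models describe tin droplets [1]. Lu and Li calculated the superheating limit of a uniform crystal [10]. Luo and co-workers related it to the supercooling limit of a uniform liquid [11,12].

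It is also well understood that a state with an excess free energy density has a finite lifetime when interactions have a short range [13]. Rigorous lifetimes are known for the uniform Ising model [14,15] and for random dilution [16]. Random fields have been studied numerically [17] and under spatial mixing assumptions [18]. Equilibrium states in different uniform fields have been ordered [19]. I know of no earlier quantitative limit on hysteresis that holds for every arrangement of heterogeneities.

Such a limit does not follow from the familiar fact that a wall lowers the barrier of a uniform liquid. Matter trapped in a cavity, or stabilized by its own enthalpy, has a local driving force of either sign. It may contain no uniform region in which a classical nucleus fits, and its interfaces may be pinned.

The objective of this paper is to obtain this limit. Section 2 derives it from the completed nucleation equation. Section 3 derives it from stochastic kinetics. Section 4 applies it to melts discussed in [4].

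## 2- Predicting the limits of supercooling and overheating

### 2.1 Nucleation temperatures of a uniform supercluster

With $\theta=(T-T_m)/T_m$, the completed equation of [4] for a sphere of radius $R$ is (1):

$$\Delta G=\frac{4\pi R^3}{3}\frac{\Delta H_m}{V_m}(\theta-\varepsilon)+4\pi R^2(1+\varepsilon)\sigma_1, \tag{1}$$

where $\Delta H_m$ is the molar melting enthalpy, $V_m$ the molar volume and $\sigma_1$ the interface energy for $\varepsilon=0$. In the variable $z=(1+\theta)/(1+\varepsilon)$, the critical barrier given in [4] becomes

$$\frac{\Delta G^*}{k_BT}=\frac{4\ln K}{27\,z(1-z)^2},\qquad \ln K\cong 90. \tag{2}$$

The nucleation condition $\Delta G^*/k_BT=\ln K$ factorizes as $(3z-1)^2(3z-4)=0$. The double root is the temperature $\theta_{n-}=(\varepsilon-2)/3$ of [4]. The remaining root, $\theta=(1+4\varepsilon)/3$, corresponds to a liquid droplet nucleating in the ordered phase.

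The temperature $\theta_{n+}=\varepsilon$ of [4] corresponds to $z=1$. It is the coexistence temperature of the two phases, where the barrier diverges.

For liquid elements, [4] takes $\varepsilon=0.217(1-2.25\,\theta^2)$. The roots of $\theta=\varepsilon$ are then 0.198 and −2.25. The symmetric value −0.198 is not a root, so a relation between overheating and supercooling needs another derivation.

### 2.2 The completed equation for a heterogeneous sample

The sample occupies a bounded region Ω with a Lipschitz wall, which may have any number of cavities and inclusions. A *state* χ assigns one of finitely many phases to each point, with a finite total interface area. The phases may be liquids, glacial phases or crystals. The Gibbs free energy is (3):

$$G(\chi)=\int_\Omega g_{\chi(x)}(x)\,dV+\int_{\rm interfaces}\sigma_{ij}(x,\nu)\,dA+\int_{\rm wall}w_{\chi(x)}(x)\,dA. \tag{3}$$

The bulk terms $g_i$ and wall terms $w_i$ are arbitrary integrable functions of either sign. The energy of an interface with normal ν between phases $i$ and $j$ is only required to satisfy

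$$0\le\sigma_{ij}(x,\nu)\le\gamma(\nu), \tag{4}$$

where γ is a norm. In the isotropic case, $\gamma(\nu)=\sigma$ for all unit normals. Equation (1) is the value of (3) for one uniform sphere. Interfaces are understood in the sense of sets of finite perimeter [20].

The Wulff shape is $\mathcal W=\{x:\ x\cdot\nu\le\gamma(\nu)\text{ for all }\nu\}$. Its volume $V_W$ equals $4\pi\sigma^3/3$ in the isotropic case. Under a uniform driving force δ per unit volume, the critical nucleus is $(2/\delta)\mathcal W$ and the homogeneous barrier is

$$\Gamma_0(\delta)=4V_W/\delta^2. \tag{5}$$

A *transformation* is a family of states $\chi_s$ such that the volume where $\chi_s$ and $\chi_{s'}$ differ tends to zero as $s'\to s$. This includes nucleation, surface melting and motion of pinned fronts. I say that χ *resists the barrier* Γ if no transformation starting from χ reaches a lower free energy while keeping $G\le G(\chi)+\Gamma$.

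In nucleation theory, a state that has lasted for a time $t$ resists $\Gamma=Bk_BT$, where $B\approx\ln(t/\tau)$ and τ is the molecular rearrangement time. This usual assumption serves only to translate the results of Section 2 into times. Section 3 does not use it.

### 2.3 Largest barrier of a heterogeneous state

Circumscribe a cylinder about $\mathcal W$. Its axis is a unit vector $e$, and its section Π is the projection of $\mathcal W$ along $e$. Its ends are two parallel tangent planes with unit normal $\nu_0$. The ratio of its volume to $V_W$ is

$$c=\frac{2\gamma(\nu_0)\,|\Pi|}{|\nu_0\cdot e|\,V_W}. \tag{6}$$

Any such cylinder may be used. A sphere gives $c=3/2$, and a cube or any other prism gives $c=1$.

**Theorem 1.** *If χ resists the barrier Γ, then every other state χ′ satisfies*

$$G(\chi')\ge G(\chi)-\delta_\Gamma\,|D|,\qquad \delta_\Gamma=\left(\frac{4cV_W}{\Gamma}\right)^{1/2}, \tag{7}$$

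*where $|D|$ is the volume of the region $D$ in which the two states differ. In the isotropic case, $\delta_\Gamma=(8\pi\sigma^3/\Gamma)^{1/2}$. The statement is false if $c$ is replaced by a number smaller than 1.*

**Proof.** Suppose that $G(\chi')<G(\chi)-\delta|D|$ for some $\delta>\delta_\Gamma$. I construct a transformation that lowers $G$ over a barrier smaller than Γ.

*Step 1: some free energy can be gained inside a single tube.* For $y$ perpendicular to $e$, let $C_y$ be the infinite tube with axis $e$ and section $y+(2/\delta)\Pi$. The area of this section is $A=4|\Pi|/\delta^2$.

The tangent to the contour of $(2/\delta)\Pi$ with normal ν lies at a distance $2\gamma(\nu)/\delta$ from the origin. Therefore

$$\oint\gamma(\nu)\,dl=\frac\delta2\oint x\cdot\nu\,dl=\delta A. \tag{8}$$

Let $\chi_y$ equal χ′ inside $C_y$ and χ outside. Write $G_y$ for the part of the integrals (3) located in $C_y$. For almost every $y$, the side of the tube has no area in common with the wall or with the interfaces of χ and χ′. New interfaces then appear only where this side crosses $D$, and (4) gives

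$$G(\chi_y)-G(\chi)\le G_y(\chi')-G_y(\chi)+\int_{\partial C_y\cap D}\gamma(\nu)\,dA.$$

Integrate over $y$. Each point belongs to $C_y$ for a set of $y$ of area $A$. By (8), the last term integrates to $\delta A|D|$. Hence

$$\int[G(\chi_y)-G(\chi)]\,d^2y\le A\,[G(\chi')-G(\chi)+\delta|D|]<0. \tag{9}$$

At least one tube $C$ therefore has $G(\chi_y)<G(\chi)$.

*Step 2: the tube can be transformed at the cost of two sections.* Let $G_0$ be the infimum of $G$ over all states equal to χ outside $C$. It is finite and smaller than $G(\chi)$. For any $r>0$, choose such a state χ″ with $G(\chi'')<G(\chi)$ and $G(\chi'')<G_0+r$.

Sweep the plane $x\cdot\nu_0=s$ through the sample. Let $\chi_s$ equal χ″ behind the plane and χ ahead of it. This is a transformation from χ to χ″. Let $\bar\chi_s$ be the complementary state, equal to χ behind the plane and χ″ ahead of it.

Together, $\chi_s$ and $\bar\chi_s$ contain the same bulk and wall terms as χ and χ″. They also contain the same interfaces, except in the section of $C$ by the plane. This section has area $A/|\nu_0\cdot e|$, and each of the two states may acquire an interface there. By (4–6),

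$$G(\chi_s)+G(\bar\chi_s)\le G(\chi)+G(\chi'')+\frac{2\gamma(\nu_0)A}{|\nu_0\cdot e|}=G(\chi)+G(\chi'')+c\,\Gamma_0(\delta). \tag{10}$$

The state $\bar\chi_s$ equals χ outside $C$, so $G(\bar\chi_s)\ge G_0$. It follows that, for every $s$,

$$G(\chi_s)\le G(\chi)+c\,\Gamma_0(\delta)+r. \tag{11}$$

Since $\delta>\delta_\Gamma$, we have $c\Gamma_0(\delta)<\Gamma$. For small $r$, (11) contradicts the resistance of χ. This proves (7).

*Step 3: no constant below 1 is possible.* Take two phases, a liquid with $g=w=0$ and an ordered phase with $g=-\delta$ and $w=\gamma(\nu)$. Let the interface energy be γ. Wulff's inequality [20] gives, for an ordered region $E$,

$$G\ge3V_W^{1/3}|E|^{2/3}-\delta|E|.$$

The right side is positive up to the critical volume $8V_W/\delta^3$, where it equals $\Gamma_0(\delta)$. The liquid therefore resists every $\Gamma<\Gamma_0(\delta)$. For the fully ordered state in a large ball, $G/|\Omega|\to-\delta$. Inequality (7) then requires $c\ge1$. ∎

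Reversing the signs of $g$ and $w$ in Step 3 gives a supercluster fully protected against surface melting. The situation postulated in [4] is thus the most resistant possible for prismatic nuclei. For spherical nuclei, no arrangement withstands a driving force more than $\sqrt{3/2}\approx1.22$ times larger.

### 2.4 Relation between critical overheating and supercooling

Consider now a liquid and one ordered phase, occupying a region $E$. Taking the liquid as reference, write

$$G_T(E)=\lambda(T)\,\Sigma(E)+\int_E g(x,T)\,dV, \tag{12}$$

where Σ collects the interface and wall terms and $\lambda>0$. This includes (1) with any function $\varepsilon(\theta)>-1$, for which $\lambda=1+\varepsilon$. It also includes any spatial distribution $\varepsilon(x)$, for which $\lambda=1$.

**Theorem 2.** *Let $E_h$ and $E_c$ resist the barriers $\Gamma_h$ and $\Gamma_c$ at a hot temperature $T_h$ and a cold temperature $T_c$. Let $\delta_h$ and $\delta_c$ be given by (7). Suppose that, at every point,*

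$$\frac{g(x,T_h)}{\lambda_h}-\frac{g(x,T_c)}{\lambda_c}>\frac{\delta_h}{\lambda_h}+\frac{\delta_c}{\lambda_c}. \tag{13}$$

*Then $E_h$ is contained in $E_c$, up to zero volume, whatever the histories of the two states.*

**Proof.** Let $D=E_h\setminus E_c$. Apply (7) to the melting of $D$ in the hot state and to the ordering of $D$ in the cold state:

$$\Sigma(E_h)-\Sigma(E_h\cap E_c)+\int_D\frac{g(x,T_h)}{\lambda_h}\,dV\le\frac{\delta_h}{\lambda_h}|D|,$$

$$\Sigma(E_c)-\Sigma(E_h\cup E_c)-\int_D\frac{g(x,T_c)}{\lambda_c}\,dV\le\frac{\delta_c}{\lambda_c}|D|.$$

The union and intersection together have the same wall contacts as $E_h$ and $E_c$. They also have the same interfaces, except those where $E_h$ and $E_c$ touch with opposite normals, which disappear [20, Theorem 16.3]. Thus

$$\Sigma(E_h\cap E_c)+\Sigma(E_h\cup E_c)\le\Sigma(E_h)+\Sigma(E_c).$$

Adding the first two inequalities now contradicts (13) unless $|D|=0$. ∎

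This exchange argument is classical for absolute minima [21]. Theorem 1 makes it available for metastable states.

Take $\lambda=1$, $\Gamma=Bk_BT$, and a uniform melting entropy $\Delta s=\partial g/\partial T>0$. For (1) with $\varepsilon=\varepsilon(x)$, one has $\Delta s=\Delta H_m/(V_mT_m)$. Some matter can be ordered at $T_h$ and liquid at $T_c<T_h$ only if $\Delta s\,(T_h-T_c)\le\delta_h+\delta_c$. Dividing by $T_h^{-1/2}+T_c^{-1/2}$ and squaring gives (14):

$$T_hT_c\left(\sqrt{T_h}-\sqrt{T_c}\right)^2\le\frac{4cV_W}{B\,k_B\,\Delta s^2}. \tag{14}$$

Call *virgin* a sample that starts entirely liquid, and let $T_-$ be the limit of its supercooling. Let $T_+$ be the upper limit of the holding temperatures that leave some ordered matter absent from the virgin sample at $T_-$. Above this critical overheating, the survivors supply no nucleus that the virgin sample lacks. Section 3.4 gives the kinetic form of this statement. The pair $(T_+,T_-)$ obeys (14), which is the relation of the graphical abstract when $4cV_W=8\pi\sigma^3$.

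The two homogeneous nucleation temperatures of a uniform substance [11,12] satisfy (14) with equality and $c=1$. The same expression is now shown to limit every heterogeneous sample.

### 2.5 Nucleation temperatures, enthalpy and entropy of long-lived states

Keep $\lambda=1$ and a uniform constant Δs. Relative to the liquid, a state has the entropy $S(E)=-\Delta s|E|$. Its enthalpy $H(E)=G_T(E)+TS(E)$ does not depend on $T$.

**Corollary 1.** *Let $E$ resist Γ at $T$, and let $\delta_\Gamma/\Delta s<\Theta<T$. If $E_+$ and $E_-$ are absolute minima of $G$ at $T+\Theta$ and $T-\Theta$, then*

$$E_+\subset E\subset E_-,\qquad S(E_-)\le S(E)\le S(E_+),\qquad H(E_-)\le H(E)\le H(E_+). \tag{15}$$

**Proof.** Absolute minima satisfy (7) with $\delta_\Gamma=0$. The proof of Theorem 2 gives the inclusions, and the entropy inequalities follow.

Applying (7) to $E$ with the competitor $E_+$ gives

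$$H(E)-H(E_+)\le(\delta_\Gamma-T\Delta s)\,|E\setminus E_+|\le0.$$

The minimality of $E_-$ gives

$$H(E)-H(E_-)\ge(T-\Theta)\,\Delta s\,|E_-\setminus E|\ge0.\qquad∎$$

Enthalpy and entropy curves on heating and cooling therefore lie between two shifted copies of the equilibrium curve. In particular, a region whose equilibrium transition occurs at $T_e$ can remain in the wrong phase only while

$$T\,(T-T_e)^2\le\frac{4cV_W}{B\,k_B\,\Delta s^2}. \tag{16}$$

The roots of (16) adjacent to $T_e$ bound its nucleation temperatures for melting and ordering. If there is no root below $T_e$, the bound does not force ordering on cooling.

## 3- Loss of melt memory with time

### 3.1 Kinetic model and holding time

The sample is now made of $N$ cells of a cubic lattice, with $n_x=1$ for an ordered cell and $n_x=0$ for a liquid cell. Its free energy divided by $k_BT$ is (17):

$$U_T(n)=\sum_{\langle xy\rangle}J_{xy}(T)\,|n_x-n_y|-\sum_x b_x(T)\,n_x,\qquad 0\le J_{xy}\le J. \tag{17}$$

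The shape of the sample is arbitrary. So are the local driving forces $b_x$, which include walls and additional enthalpies. Each cell is redrawn, at rate $1/\tau(T)$, from its equilibrium law given its neighbors. The reduced time is $u=\int dt/\tau$.

Let $|n|=\sum_x n_x$. I assume that, for some $\Delta>0$,

$$U_{T_h}(n)-U_{T_c}(n)-\Delta|n|\quad\text{is nondecreasing in each }n_x. \tag{18}$$

Suppose that melting a cell always absorbs a heat of at least $q>0$ between $T_c$ and $T_h$. The Gibbs–Helmholtz relation then gives (18) with

$$\Delta=\frac{q}{k_B}\left(\frac1{T_c}-\frac1{T_h}\right). \tag{19}$$

Two copies of the sample are held at $T_h$ and $T_c$. A cell is called *inverted* if it is ordered in the hot copy and liquid in the cold one.

**Theorem 3.** *For $0<\eta<1$, put $L=\lceil8J/\Delta\rceil+1$, $M=\lceil6L\ln(2/\eta)\rceil$ and*

$$u^*=4ML^4\left[6JL^4+\ln\frac{4M}{\eta}\right]\exp\left[2J(L^2+L+1)\right]. \tag{20}$$

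*Hold each copy for at least $u^*$, starting from any states. The two final distributions then have a joint realization in which the mean fraction of inverted cells is at most η.*

The time $u^*$ does not depend on the $b_x$, or on the size and shape of the sample. For small $\Delta/J$, the exponent in (20) is

$$\frac{32J^3}{(\Delta/2)^2}\left[1+O(\Delta/J)\right]. \tag{21}$$

This is the homogeneous barrier of a cubic nucleus at the driving force Δ/2, in agreement with Theorem 2 for $c=1$. The theorem also holds in a periodic box whose side is a multiple of $(L+1)(L^2+1)$.

The proof uses three published results.

- **FKG inequality** [22]. Under a Boltzmann law of the form (17), two nondecreasing functions are nonnegatively correlated.
- **Kantorovich duality** [23]. Let $d(X,Y)=\sum_x\max(X_x-Y_x,0)$ count the inverted cells. The smallest mean of $d$ over joint realizations of two laws $\mu_1,\mu_2$ is the maximum of $\mu_1(\varphi)-\mu_2(\varphi)$ over functions with $\varphi(X)-\varphi(Y)\le d(X,Y)$. This form needs only $d(X,X)=0$ and the triangle inequality. The admissible φ are those that increase by between 0 and 1 when one cell orders.
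- **Censoring inequality** [24, Theorem 1.1]. Start from the fully ordered state, and omit updates chosen independently of their outcomes. The final state is then stochastically more ordered than without omission. By symmetry, it is stochastically less ordered when starting from the liquid.

### 3.2 Equilibrium and relaxation of a block

A block Λ is the part of the sample inside a prism of $L\times L\times L^2$ cells. The cells outside Λ are frozen, in a configuration ξ for the hot copy and ω for the cold copy.

**Lemma 1.** *Let $m$ be the number of bonds joining Λ to inverted cells outside it. The equilibrium laws $\pi_h^\xi$ and $\pi_c^\omega$ of the block have a joint realization with at most $2Jm/\Delta$ inverted cells on average.*

**Proof.** Let φ be admissible, and let ζ be the cellwise maximum of ξ and ω. Write $U_h^\zeta$ for the terms of $U_{T_h}$ that involve Λ, with surroundings ζ. For $0\le s\le\Delta$, define

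$$Z_s^\zeta=\sum_n\exp[-U_h^\zeta(n)+s\varphi(n)],$$

and let $\langle\cdot\rangle_s^\zeta$ be the corresponding mean. Define $Z_s^\omega$ and $\langle\cdot\rangle_s^\omega$ in the same way, still at $T_h$.

The derivative of $\langle\varphi\rangle_s^\zeta$ is a variance, and $\zeta\ge\xi$. With the FKG inequality, this gives $\langle\varphi\rangle_s^\zeta\ge\pi_h^\zeta(\varphi)\ge\pi_h^\xi(\varphi)$.

The weight defining $\langle\cdot\rangle_s^\omega$ is the cold weight $\exp(-U_c^\omega)$ multiplied by

$$\exp\left[-(U_h^\omega-U_c^\omega-\Delta|n|)-(\Delta|n|-s\varphi)\right].$$

This factor is nonincreasing, by (18) and the admissibility of φ. The FKG inequality gives $\langle\varphi\rangle_s^\omega\le\pi_c^\omega(\varphi)$. Integrating both inequalities over $s$,

$$\Delta\left[\pi_h^\xi(\varphi)-\pi_c^\omega(\varphi)\right]\le\ln\frac{Z_\Delta^\zeta}{Z_\Delta^\omega}-\ln\frac{Z_0^\zeta}{Z_0^\omega}\le2Jm. \tag{22}$$

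The last step holds because ζ and ω differ only on inverted cells, so that $|U_h^\zeta-U_h^\omega|\le Jm$. Duality completes the proof. ∎

Bounding an integrated response by a boundary energy is an idea used by Aizenman and Wehr [25].

**Lemma 2.** *Let $w=L^2+L+1$ and $0<r\le1/4$. At either temperature, for any initial state and surroundings, the law of the block is within $r$ of equilibrium in total variation after the time*

$$u_0=4L^4e^{2Jw}\left[6JL^4+\ln(1/r)\right]. \tag{23}$$

**Proof.** The spectral gap is bounded by the canonical path method [26,27]. Number the cells layer by layer along the long axis, and row by row within each layer. At most $w$ bonds then join the first $j$ cells to the others.

Join any two configurations $X$ and $Y$ by changing the cells in this order. Let $n$ be an intermediate configuration, equal to $Y$ on the first $j$ cells and to $X$ on the others. Let $\bar n$ be the complementary configuration. As in (10), the $b_x$ cancel, and the equilibrium law π satisfies

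$$\pi(X)\pi(Y)\le e^{2Jw}\,\pi(n)\pi(\bar n).$$

For a given step $n\to n'$, the pair $(X,Y)$ is determined by $\bar n$, and also by $\bar n'$. The pairs using this step therefore have a total weight of at most

$$e^{2Jw}\min[\pi(n),\pi(n')]\le2e^{2Jw}Q(n,n'),$$

where $Q=\pi(n)\pi(n')/[\pi(n)+\pi(n')]$ is the equilibrium flux. Paths have at most $L^4$ steps. For any function $f$, the Cauchy–Schwarz inequality gives

$${\rm Var}_\pi f\le2L^4e^{2Jw}\times\tfrac12\sum_{n\to n'}Q(n,n')\,[f(n)-f(n')]^2.$$

The gap is thus at least $(2L^4e^{2Jw})^{-1}$.

It remains to remove the dependence on the initial state. During the first half of $u_0$, every cell is updated, except with a probability of at most $L^4e^{-u_0/2}\le L^4r^{2L^4}\le r/2$.

Let $\rho_x$ be the law of an isolated cell with driving force $b_x$. Whatever its neighbors, the law of cell $x$ lies between $e^{-6J}\rho_x$ and $e^{6J}\rho_x$. Hence $\pi(n)\ge\prod_xe^{-6J}\rho_x(n_x)$.

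Given a sequence of updates that visits every cell, the last updates of different cells use independent random numbers. The probability of ending in $n$ is therefore at most $\prod_xe^{6J}\rho_x(n_x)$. The density relative to π is at most $e^{12JL^4}$.

The second half of $u_0$ then reduces the total variation distance to at most

$$\tfrac12\,e^{6JL^4}\exp\left[-\frac{u_0}{4L^4e^{2Jw}}\right]=\frac r2.\qquad∎$$

### 3.3 Proof and optimality of the holding time

The passage from blocks to the whole sample follows the shifted-block construction of Peres and Winkler [24].

Updates made with the same random numbers preserve the order of two configurations. It is therefore enough to consider the last interval $u^*$, starting with a fully ordered hot copy and a fully liquid cold copy.

Divide $u^*$ into $M$ periods of length $u_0$, with $r=\eta/4M$. In each period, cover the lattice with prisms separated by layers one cell thick. Give this pattern a uniform random shift, the same for both copies, and omit all updates in the separating layers. By censoring, the true hot copy is stochastically less ordered than the modified one, and the true cold copy is more ordered. It suffices to bound the inverted cells of the modified copies.

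The repeat volume of the pattern is $v=(L+1)^2(L^2+1)$. Since $L\ge2$, a cell lies in a block with probability $p=L^4/v>1/3$. A prism has $4L^3+2L^2$ outgoing bonds. A given cell is thus the outside end of at most $p\,(4/L+2/L^2)$ such bonds on average.

Suppose that a period starts with $d$ inverted cells. The blocks evolve independently, and Lemmas 1 and 2 give for the new number $d'$:

$$\langle d'\rangle\le\left[1-p+p\,\frac{2J}{\Delta}\left(\frac4L+\frac2{L^2}\right)\right]d+2rN. \tag{24}$$

Because $8J/\Delta\le L-1$,

$$\frac{2J}{\Delta}\left(\frac4L+\frac2{L^2}\right)\le\left(1-\frac1L\right)\left(1+\frac1{2L}\right)\le1-\frac1{2L}.$$

The bracket in (24) is at most $1-1/(6L)$. After $M$ periods,

$$\langle d\rangle/N\le e^{-M/6L}+2rM\le\eta.$$

This proves Theorem 3. ∎

The coefficient 32 in (21) cannot be lowered. Take a uniform periodic box with $J_{xy}=J$, with $b_x=\Delta/2$ in the cold copy and $b_x=-\Delta/2$ in the hot copy. Let $\ell=8J/\Delta\ge2$ be an integer, and let the side of the box exceed $\ell^3$.

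By the Loomis–Whitney inequality [28], any $\ell^3$ ordered cells have at least $6\ell^2$ boundary bonds. In the cold copy, they cost at least $6J\ell^2-\Delta\ell^3/2=2J\ell^2$ relative to the liquid.

A stationary run visits a set of configurations before time $u$ with a probability of at most $(1+Nu)$ times the equilibrium weight of that set. Divide by the weight of the liquid configuration. A run started from the liquid then reaches $\ell^3$ ordered cells with a probability of at most

$$(1+Nu)\,N^{\ell^3}e^{-2J\ell^2}.$$

The hot copy behaves symmetrically. As $J\to\infty$ at fixed $\ell$ and $N$, most cells therefore stay inverted until $\ln u=2J\ell^2-O(1)$. Equation (20) gives $\ln u^*=2J(\ell^2+3\ell+3)+O(\ln J)$. The ratio of the two exponents tends to 1 for large $\ell$.

### 3.4 Effect of surviving superclusters on crystallization

Assume (19) with $q>0$. Call a sample crystallized when its ordered fraction exceeds a chosen threshold. Let $F(u)$ be the probability that a virgin sample is crystallized after a time $u$ at $T_c$.

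**Corollary 2.** *A sample with any history is held at $T_h$ for at least $u^*$. It is cooled to $T_c$ in a time $u_1$ and held there for a time $u$. Its probability $P$ of being crystallized satisfies*

$$F(u)\le P\le F(u+u_1+u^*)+N\eta. \tag{25}$$

**Proof.** The lower bound follows from the preservation of order. By Theorem 3, the state at the end of the hot stage can be placed below that of a virgin sample aged for $u^*$ at $T_c$, except with probability $N\eta$. The probability that an update orders a cell increases with the order of its neighbors and decreases with temperature. Common updates therefore preserve this comparison during cooling and holding. ∎

The term $N\eta$ is made small at a cost of order $(\ln N)^2$ in $u^*$. Whatever survives at $T_h$ can thus advance crystallization at $T_c$ by no more than $u^*$ plus the cooling time.

## 4- Critical temperatures of melts

The estimates below use (14) and published measurements. The prefactor in (20) is too crude for numerical use.

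### 4.1 Liquid elements

#### 4.1.1 Supercooling measurements

A tin droplet shows a supercooling plateau of 99 ± 2 K, close to $0.2\,T_m$ [1]. This value is compared with 0.198 in [4]. It is not a universal limit, since emulsified tin has been supercooled by about $0.37\,T_m$ [29]. The homogeneous limit is therefore kept as a material parameter $\theta_0<0$.

#### 4.1.2 Predictions for the critical overheating

Let homogeneous nucleation occur at $\theta_0$ over a barrier $B_0k_BT$, and let no interface cost more than the crystal–melt interface. Equation (5) gives

$$\frac{4V_W}{k_BT_m^3\,\Delta s^2}=B_0\,\theta_0^2(1+\theta_0).$$

For a sample whose plateau reaches $\theta_0$, (14) becomes a bound on the reduced critical overheating $\theta_+$:

$$\sqrt{1+\theta_+}\le\frac12\left[\sqrt{1+\theta_0}+\sqrt{1+\theta_0+4|\theta_0|\sqrt{cB_0/B}}\right]. \tag{26}$$

**Table 1**: Upper limits of the critical overheating given by (26) for $\theta_0=-0.198$.

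| Nucleus | $c$ | $B_0/B$ | Upper limit of $\theta_+$ |
|---|---|---|---|
| Prism | 1 | 1 | 0.164 |
| Sphere | 3/2 | 1 | 0.240 |
| Sphere | 3/2 | 2 | 0.404 |
| Sphere | 3/2 | 90/25 | 0.589 |

The first row coincides with the superheating of a uniform crystal [12]. The first two rows use one barrier criterion for all events, and the value 0.198 lies between them.

An isolated survivor has far fewer nucleation sites than a macroscopic melt, so $B<B_0$ in real samples. The last two rows show the effect of this difference. The limit depends on sample volume and holding time.

### 4.2 Co$_{81.5}$B$_{18.5}$ and Zr$_{41.2}$Ti$_{13.8}$Cu$_{12.5}$Ni$_{10}$Be$_{22.5}$ (Vit1)

#### 4.2.1 Measured hysteresis

The data are those collected in [4]. Eutectic Co$_{81.5}$B$_{18.5}$ melts at 1406 K. Its critical overheating temperature is 1653 K, and its supercooling plateau is at 1186 K [2].

Vit1, with $T_m=965$ K, transforms at 1100–1200 K on heating and at 760–830 K on cooling. The latent heat is about 1100 J mol$^{-1}$ [3]. The inner edges of these intervals are used here.

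#### 4.2.2 Predictions for the interface energy

Write $\sigma=\alpha\,T_m\,\Delta s\,v_a^{1/3}$, where $v_a$ is the atomic volume and α is Turnbull's coefficient. Let $\Delta S$ be the molar entropy of the transition and $R_g$ the gas constant. For spherical nuclei, (14) gives (27):

$$\alpha^3\frac{\Delta S}{R_g}\ge\frac{B\,\Phi}{8\pi},\qquad\Phi=\frac{T_hT_c(\sqrt{T_h}-\sqrt{T_c})^2}{T_m^3}. \tag{27}$$

**Table 2**: Smallest interface coefficients compatible with the measured hysteresis, for the illustrative value $B=20$. The last column varies as $B^{1/3}$.

| Melt | $T_h$ (K) | $T_c$ (K) | Φ | Lower limit of $\alpha(\Delta S/R_g)^{1/3}$ |
|---|---|---|---|---|
| Co$_{81.5}$B$_{18.5}$ | 1653 | 1186 | 0.0273 | 0.28 |
| Vit1 | 1100 | 830 | 0.0193 | 0.25 |

For Vit1, $\Delta S/R_g\approx1100/(965\times8.314)=0.137$, which gives $\alpha\ge0.48$. This is as large as Turnbull's value of about 0.45 for the interface between a metal crystal and its melt [30].

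Within (3), no distribution of superclusters can produce this hysteresis with a weaker liquid–liquid interface. A weaker interface would point to a mechanism outside the model, such as slow chemical diffusion.

**Conclusions**:

The completed nucleation equation limits supercooling and overheating without any hypothesis on the size, shape, additional bulk enthalpy or protection of superclusters. The barrier for leaving a heterogeneous state is at most $c$ times the homogeneous barrier at the same mean driving force. This gives the limits (16) on nucleation temperatures, the brackets (15) on enthalpy and entropy, and the relation (14), which replaces the symmetric rule $\theta=\pm0.198$. For a lattice melt, the loss of memory is proved directly from the kinetics, with an optimal leading exponent.

Two constants remain undetermined. For spherical nuclei, the best value of $c$ lies between 1 and 3/2. The two-temperature limit is shown to be optimal for a lattice sample without surfaces, and a smaller limit may hold for an isolated inclusion.

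Long-range elastic forces and conserved composition are not included. The glass and glacial transition temperatures of [4] are not recalculated, because the rearrangement time near $T_g$ must be supplied independently.
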